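\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{c-Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct comparison of compact and parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over a local field of residue characteristic $p$,
and $V$ an irreducible representation, in characteristic $p$, of a special
parahoric subgroup $K$. Henniart and Vign\'eras map a localisation of $\ind_K^GV$
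to a parabolically induced representation. Their theorem of 2011 asserts that the
map is injective, and is onto exactly when $V$ is coregular. We give a short
proof of the injectivity and of the surjectivity, with no intermediate parahoric
induction and no convolution of Hecke operators. The converse is false as stated:
we give a counterexample for $GL_2$ over a quaternion algebra. We prove the
converse in every case where it is true, in particular when $K$ is hyperspecial.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the group of points of a connected reductive group over a non
archimedean local field $F$, whose residue field $k$ has $q$ elements and
characteristic $p$. All representations are smooth, over an algebraically closed
field $C$ of characteristic $p$. Fix a special parahoric subgroup $K$, a proper
parabolic subgroup $P=MN$ in good position (Section \ref{not}), and an
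irreducible representation $V$ of $K$. Write $H_0=H\cap K$ for $H\subset G$, and put
$$X=\ind_K^GV,\qquad \sigma=\ind_{M_0}^MV_{N_0},\qquad Y=\Ind_P^G\sigma .$$
Henniart and Vign\'eras \cite{HV} study a natural intertwiner $I_0:X\to Y$. It is
compatible with a homomorphism $\mathcal S'$ from $\HH_G=\End_GX$ to
$\HH_M=\End_M\sigma$, so it extends to
$$\Theta:\ \HH_M\otimes_{\HH_G,\mathcal S'}X\longrightarrow Y .$$
Their main theorem \cite[Theorems 1.2 and 4.5]{HV} makes three assertions:
$\Theta$ is injective; it is surjective when $V$ is $M$-coregular; it is
surjective only in that case. The third needs a correction, which we now describe.

Let $B=ZU\subset P$ be the chosen minimal parabolic subgroup, $\ov B=Z\ov U$ its
opposite, and $\Delta\supset\Delta_M$ the simple roots of $G$ and $M$. The
$\ov U_0$-fixed vectors of $V$ form a line $Cv$. For $\alpha\in\Delta$ let
$G_\alpha$ be the group generated by the root groups $U_\alpha$ and $U_{-\alpha}$.
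Put
$$\Delta(V)=\{\alpha\in\Delta \mid K\cap U_\alpha\text{ fixes }v\},\qquad
\Delta'(V)=\{\alpha\in\Delta \mid K\cap G_\alpha\text{ fixes }v\}.$$
Then $\Delta'(V)\subset\Delta(V)$, and $M$-coregularity means
$\Delta(V)\subset\Delta_M$.

\begin{theorem}[Theorem \ref{main}]\label{intro}
\begin{itemize}
\item[i.] $I_0$ and $\Theta$ are injective.
\item[ii.] If $V$ is $M$-coregular, then $\Theta$ is surjective.
\item[iii.] If $\Theta$ is surjective, then $\Delta'(V)\subset\Delta_M$.
\end{itemize}
\end{theorem}

For $K$ hyperspecial, hence for all split groups, $\Delta'(V)=\Delta(V)$ and we
recover the whole statement of \cite{HV} (Corollary \ref{hyper}). In general that
statement fails.

\begin{proposition}[Proposition \ref{counter}]
Let $D$ be the quaternion division algebra over $F$, $G=GL_2(D)$, $K=GL_2(o_D)$
and $P=B$. There is a character $V$ of $K$, necessarily not $Z$-coregular, for
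which $\Theta$ is bijective.
\end{proposition}

Moreover, the change of weight theorem of \cite{AHV} shows that the condition in
iii is also sufficient (Proposition \ref{sharp}). So Theorem \ref{intro} contains
every true instance of the statement of \cite{HV}. Change of weight is used for
this last observation only.

The comparison goes back to Barthel and Livn\'e \cite{BL} for $GL_2$, and to
Herzig \cite{Her} for split groups. Both \cite{Her} and \cite{HV} factor $I_0$
through a representation induced from a smaller parahoric subgroup, establish
relations between Hecke operators on the three spaces, and then study each
factor. The injectivity of $I_0$ itself is known from the journal version of
\cite{HV}; see \cite[\S1.6]{AHV}. The difference between $\Delta(V)$ and
$\Delta'(V)$ is also known: it appears in \cite{Ly} for inner forms of $GL_n$, and
in general in \cite[I.7]{AHHV}. Our references to \cite{HV}, and our comments on
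the converse, concern the arXiv text of 2011. We have not checked how the journal
version treats the converse.

We work with $I_0$ directly, using that $\sigma$ is the space of $N$-coinvariants
of $X$. For i, a point of the support of $x\in X$ which is farthest from the origin
of the building survives in the coinvariants, after a rotation. For ii, the single
function $I_0[1,v]$ is already supported in the big cell, and we shrink and
translate it. For iii, we map the values of functions in the image to a quotient of
$\sigma$ in which they become constant along $U_{-\alpha}$. The first idea is the
triangularity argument familiar from Satake transforms and horospherical Radon
transforms. The shrinking argument is that of \cite[Lemma 6.4]{HV}, which follows
Herzig. The gain is that it applies to $I_0[1,v]$ with no preparation.

No result of \cite{HV} is used. We rely on Bruhat--Tits theory and on the basic
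theorem on irreducible representations of finite reductive groups. As in
\cite{HV}, the Satake isomorphism \cite{HVS} serves to recognise the source of
$\Theta$ as a localisation. For coregular $V$ even this is unnecessary
(Remark \ref{nosatake}).

\section{Generalities on coinvariants}

In this section we only use that $K$ is open, $G=PK$ and $P_0=M_0N_0$. Write
$X=C[G]\otimes_{C[K]}V$ and $[g,e]=g\otimes e$. Thus $X$ is the direct sum of the
spaces $[g,V]$ for $gK\in G/K$, and each $x\in X$ has a finite \emph{support} in
$G/K$. A subgroup $H$ of $G$ permutes these summands, so its coinvariants are
\begin{equation}\label{mackey}
X_H=\bigoplus_{g\in H\backslash G/K}V_{K\cap g^{-1}Hg},
\end{equation}
the class of $[g,e]$ being the class of $e$ in the summand of index $g$.

For $H=N$ this identifies $X_N$ with $\sigma$. Denote by a bar the quotient maps
$X\to\sigma$ and $V\to V_{N_0}$. For $x\in X$, $g\in G$ and $\varphi\in\HH_G$ we have
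\begin{equation}\label{I0}
I_0(x)(g)=\ov{gx},\qquad \mathcal S'(\varphi)(\ov x)=\ov{\varphi(x)} .
\end{equation}
These formulas may be taken as definitions. They give the maps of \cite[\S2]{HV},
since there the intertwiner $I_0$ is characterised by $I_0[1,e](1)=[1,\ov e]$, and
$\mathcal S'$ by $I_0\circ\varphi=\mathcal S'(\varphi)\circ I_0$. Here $\HH_M$ acts
on $Y$ through the values of functions. Finally $\Theta(\Phi\otimes x)=\Phi I_0(x)$.

\section{Representations of $G(k)$}\label{finite}

In this section $G(k)$ is the group of points of a connected reductive $k$-group,
with opposite Borel subgroups $B=ZU$ and $\ov B=Z\ov U$, relative Weyl group $W$
and simple roots $\Delta$. The standard parabolic subgroup attached to
$\alpha\in\Delta$ is $M_\alpha N_\alpha$. Let $V$ be an irreducible representation
of $G(k)$. We use the following classical result \cite[Theorem 6.12]{CE}.
\begin{quote}
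For each standard parabolic subgroup $P=MN$, the map
$V^{\ov N(k)}\to V_{N(k)}$ is an isomorphism of irreducible representations of $M(k)$.
\end{quote}
In particular $V^{\ov U(k)}$ is a line $Cv$, and there is a unique
$U(k)$-invariant linear form $\lambda$ on $V$ with $\lambda(v)=1$. As $\ov U(k)$ is
a $p$-group,
\begin{equation}\label{pgroup}
\text{every non-zero $\ov U(k)$-stable subspace of $V$ contains $v$.}
\end{equation}

Let $\Delta(V)$ be the set of $\alpha\in\Delta$ such that $U_\alpha(k)$ fixes $v$,
or equivalently such that $M_\alpha(k)$ stabilises $Cv$. The stabiliser of $Cv$ is
the parabolic subgroup containing $\ov B(k)$ attached to $\Delta(V)$. Following
\cite[Definition 3.7]{HV}, $V$ is \emph{$M$-coregular} if this stabiliser lies in
$\ov P(k)$, that is, if $\Delta(V)\subset\Delta_M$.

The next lemma is obtained from highest weight theory in \cite[Lemma 2.17]{Her} and
\cite[Proposition 3.17]{HV}. We deduce it from \eqref{pgroup}.

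\begin{lemma}\label{cell}
Let $V$ be $M$-coregular and $g\in G(k)$. If $gv$ has non-zero image in
$V_{N(k)}$, then $g\in P(k)\ov N(k)$.
\end{lemma}

\begin{proof}
As $V_{N(k)}$ is irreducible, $\lambda(mgv)\ne0$ for some $m\in M(k)$. Write
$mg\in B(k)w\ov B(k)$ with $w\in W$; then $\lambda(wv)\neq0$. It suffices to show
that $\lambda(wv)\ne0$ implies $w\in W_M$. We use induction on the length of $w$.

If $w\ne1$, choose $\alpha\in\Delta$ with $w(\alpha)<0$. The form $\lambda\circ w$
is $U_{-\alpha}(k)$-invariant, so its kernel in $V^{\ov N_\alpha(k)}$ is stable
under $\ov U(k)=U_{-\alpha}(k)\ov N_\alpha(k)$. This kernel does not contain $v$,
so it is zero by \eqref{pgroup}. Hence $V^{\ov N_\alpha(k)}=Cv$, and $M_\alpha(k)$
stabilises this line. Therefore $\alpha\in\Delta(V)\subset\Delta_M$ and
$\lambda(ws_\alpha v)\ne0$. By induction $ws_\alpha\in W_M$, so $w\in W_M$.
\end{proof}

\section{Representations of $G(F)$}

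\subsection{Notations}\label{not}

We return to the $p$-adic group $G$. Let $S$ be a maximal split torus, with
centraliser $Z$. The group $K$ is the parahoric subgroup of a special vertex $o$
in the apartment of $S$ in the adjoint building. Good position means that
$P\supset B=ZU$ and $M\supset Z$. As before, $M_\alpha N_\alpha$ is the standard
parabolic subgroup attached to $\alpha\in\Delta$, and $U_\alpha=U\cap M_\alpha$,
$U_{-\alpha}=\ov U\cap M_\alpha$. We use the following standard facts
\cite{BT,HVS}.

\begin{itemize}
\item[(a)] The quotient of $K$ by its pro-$p$ radical $K_+$ is a group $G(k)$ as in
Section \ref{finite}, whose simple roots are identified with $\Delta$, and $V$
factors through it. For every standard $P=MN$, the images of $M_0,N_0,\ov N_0$ are
$M(k),N(k),\ov N(k)$, and
$$G=PK,\qquad P_0=M_0N_0,\qquad K_+\subset P_0\ov N_0 .$$
\item[(b)] The building is a CAT(0) space for a $G$-invariant distance $d$. View
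the apartment as a vector space with origin $o$; the group $Z$ acts on it by
translations. Let $\mathcal C$ be the closed chamber where all $\alpha\in\Delta$
are $\ge0$. Each $u\in U$ fixes pointwise a translate of $\mathcal C$, the
stabiliser of $o$ in $U$ is $U_0$, and $\ov U_0$ fixes $-\mathcal C$ pointwise.
\item[(c)] $G=KZ^-K$, where $Z^-=\{z\in Z\mid zo\in\mathcal C\}$.
\end{itemize}

Fix $s\in S$, central in $M$, with $\alpha(s^{-1}o)>0$ for all
$\alpha\in\Delta-\Delta_M$. For any compact open subgroup $\Gamma$ of $\ov N$, the
groups $s^{-n}\Gamma s^n$ shrink to $1$ as $n\to+\infty$. Let $T$ be the action of
$s^{-1}$ on $\sigma$. It is a central unit of $\HH_M$, called $T_M$ in \cite{HV}.

\subsection{The localisation}\label{loc}

Taking coinvariants under $U$, resp.\ $U\cap M$, maps $\HH_G$, resp.\ $\HH_M$, to
$\HH_Z=\End_Z(X_U)$, compatibly with $\mathcal S'$. The Satake isomorphism
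(\cite{HVS}; see \cite[\S2.3]{AHV} for this form) reads as follows.
\begin{quote}
For $L=G$ or $M$, the map $\HH_L\to\HH_Z$ is injective. Its image consists of the
operators sending the class of $[1,v]$ to a linear combination of classes of
elements $[z,v]$, with $z\in Z$ and $\alpha(zo)\ge0$ for all $\alpha\in\Delta_L$.
\end{quote}
Multiplication by $T$ replaces each $z$ by $s^{-1}z$. Hence
\begin{equation}\label{local}
\text{for $\Phi\in\HH_M$ and all large $n$, we have $T^n\Phi\in\mathcal S'(\HH_G)$.}
\end{equation}
So every element of $\HH_M\otimes_{\HH_G}X$ has the form $T^{-n}\otimes x$, and
\begin{equation}\label{theta}
\Theta(T^{-n}\otimes x)=T^{-n}I_0(x).
\end{equation}

With $\Delta(V)$ and $\Delta'(V)$ as in the introduction, we shall prove:

\begin{theorem}\label{main}
\begin{itemize}
\item[i.] $I_0$ and $\Theta$ are injective.
\item[ii.] If $\Delta(V)\subset\Delta_M$, then $\Theta$ is surjective.
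\item[iii.] If $\Delta'(V)\not\subset\Delta_M$, then $\Theta$ is not surjective.
\end{itemize}
\end{theorem}

\section{Main theorem}

\subsection{Injectivity}

We need a classical property of the building (compare \cite[4.4.4]{BT}), and
include a proof.

\begin{lemma}\label{far}
Let $z\in Z^-$ and $u\in U$. If $d(o,uzo)\le d(o,zo)$, then $uzK=zK$.
\end{lemma}

\begin{proof}
Put $a=zo$ and $b=ua$. By (b) it suffices to show $b=a$. Suppose not; then
$a\ne o$. For $\xi$ in the interior of $\mathcal C$ and $t$ large, $u$ fixes
$a+t\xi$, which is thus equidistant from $a$ and $b$. So the angle at $a$ between
$b$ and the direction $\xi$ is at most $\pi/2$. Letting $\xi$ tend to $a-o$, we see
that the angle at $a$ between $b$ and $o$ is at least $\pi/2$. Then
$d(o,b)^2\ge d(o,a)^2+d(a,b)^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i]
By \eqref{theta} it is enough to treat $I_0$. Its kernel is $G$-stable, and by
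\eqref{I0} it maps to zero in $X_N$, hence in $X_U$.

Suppose that $x\ne0$ lies in the kernel. Let $r$ be the largest value of $d(o,go)$
for $gK$ in the support of $x$. By (c), after translating $x$ by an element of
$K$, this value is reached at a coset $zK$ with $z\in Z^-$. Let $[z,e]\neq0$ be the
component of $x$ there.

The group $z\ov U_0z^{-1}$ fixes $o$, because $z^{-1}o\in-\mathcal C$. It also
fixes the coset $zK$, and $z\ov uz^{-1}[z,e]=[z,\ov ue]$. So by \eqref{pgroup}, some
linear combination $x'$ of translates of $x$ under this group has component
$[z,v]$ at $zK$, and $d(o,go)\le r$ still holds on the support of $x'$.

By Lemma \ref{far}, $zK$ is the only coset of that support contained in $UzK$.
Hence in \eqref{mackey} the image of $x'$ in $X_U$ has, as component of index $z$,
the class of $v$ in $V_{U_0}$. This class is not zero, although $x'$ lies in the
kernel of $I_0$. This is a contradiction.
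\end{proof}

\subsection{Surjectivity}

For a compact open subset $\Omega$ of $\ov N$ and $y\in\sigma$, let
$f_{\Omega,y}\in Y$ be the function which vanishes outside $P\Omega$ and equals $y$
on $\Omega$. For $m\in M$ and $\ov n\in\ov N$ we have
\begin{equation}\label{moves}
mf_{\Omega,y}=f_{m\Omega m^{-1},my},\qquad
\ov n^{-1}f_{\Omega,y}=f_{\Omega\ov n,y},\qquad
T^{-1}f_{\Omega,y}=f_{\Omega,sy}.
\end{equation}
Put $y_0=[1,\ov v]$. It generates $\sigma$, since $\ov v\neq0$ and $V_{N_0}$ is
irreducible.

\begin{lemma}\label{gen}
Let $E\subset Y$ be a subspace stable under $G$ and $T^{-1}$. If $E$ contains
$f_{\Gamma,y_0}$ for one compact open subgroup $\Gamma$ of $\ov N$, then $E=Y$.
\end{lemma}

\begin{proof}
Fix $m\in M$ and put $\Gamma_j=s^{-j}m\Gamma m^{-1}s^j$ for $j\geq 0$. By
\eqref{moves}, $E$ contains
$$T^{-j}\,\ov n^{-1}s^{-j}m\,f_{\Gamma,y_0}=f_{\Gamma_j\ov n,\,my_0}
\qquad(\ov n\in\ov N).$$
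Any compact open $\Omega\subset\ov N$ is a finite disjoint union of cosets
$\Gamma_j\ov n$ for $j$ large, and the $my_0$ span $\sigma$. So $E$ contains all
the $f_{\Omega,y}$, hence all functions in $Y$ supported in $P\ov N$. The
translates of the open set $P\backslash P\ov N$ cover the profinite space
$P\backslash G$, so every element of $Y$ is a finite sum of translates of such
functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii]
The value of $I_0[1,v]$ at $h\in K$ is $[1,\ov{hv}]$. It equals $y_0$ for
$h\in\ov N_0$. By Lemma \ref{cell} it is zero unless $h$ lies in
$P_0K_+\ov N_0=P_0\ov N_0$. As $G=PK$, we get
\begin{equation}\label{key}
I_0[1,v]=f_{\ov N_0,y_0}.
\end{equation}
Now apply Lemma \ref{gen} to the image of $\Theta$.
\end{proof}

\begin{remark}\label{nosatake}
For $M$-coregular $V$ these arguments also prove \eqref{local}, without the Satake
isomorphism. By \eqref{key}, $f=f_{\ov N_0,y_0}$ generates $I_0(X)$. By
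\eqref{moves}, $Tf$ is a sum of $\ov N_0$-translates of $s^{-1}f$. So $T$ preserves
$I_0(X)$, and Lemma \ref{gen} gives $Y=\bigcup_nT^{-n}I_0(X)$. Thus for
$\Phi\in\HH_M$ and $n$ large, $T^n\Phi f\in I_0(X)$. As $I_0$ is injective,
$T^n\Phi\circ I_0=I_0\circ\varphi$ for some $\varphi\in\HH_G$. Evaluating at $1$
gives $T^n\Phi=\mathcal S'(\varphi)$.
\end{remark}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{main} iii]
Let $\alpha\in\Delta'(V)-\Delta_M$ and $H=G_\alpha N_\alpha$. This group contains
$U$ and $U_{-\alpha}$, and is normalised by $s$. As $M_\alpha(k)$ stabilises $Cv$,
the irreducible representation $V_{N_\alpha(k)}$ is the line spanned by the class
of $v$. The group $K\cap H=(K\cap G_\alpha)(K\cap N_\alpha)$ acts trivially on this
line. So by \eqref{mackey} the quotient map $\pi:\sigma=X_N\to X_H$ satisfies
$\pi(y_0)\ne0$.

Let $f=T^{-n}I_0(x)$ be any element of the image of $\Theta$. The map $\pi$ commutes
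with $s$, so for $h\in H$
$$\pi(f(h))=s^n\pi(\ov{hx})=s^n\pi(\ov x).$$
Thus $\pi\circ f$ is constant on $H$. But $U_{-\alpha}\subset H\cap\ov N$, and
$\pi\circ f_{\ov N_0,y_0}$ is non-zero at $1$ and zero on $U_{-\alpha}-K$. So
$f_{\ov N_0,y_0}$ is not in the image.
\end{proof}

\begin{corollary}\label{hyper}
If $K$ is hyperspecial, then $\Delta'(V)=\Delta(V)$. Hence $\Theta$ is surjective
exactly when $V$ is $M$-coregular.
\end{corollary}

\begin{proof}
Write $K=\mathcal G(o_F)$ with $\mathcal G$ reductive over the ring of integers
$o_F$, and let $\alpha\in\Delta(V)$. Let $\mathcal L$ be the simply connected cover
of the derived group of the Levi subgroup of $\mathcal G$ attached to $\alpha$. The
image of $\mathcal L(F)$ contains $G_\alpha$. As $\mathcal L\to\mathcal G$ is
finite, the image of $\mathcal L(o_F)$ contains $K\cap G_\alpha$. Now
$\mathcal L(o_F)$ acts on $Cv$ by a character of $\mathcal L(k)$. This character is
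trivial, because $\mathcal L(k)$ is generated by its unipotent elements
\cite[Theorem 12.4]{St}.
\end{proof}

\section{Representations which are not coregular}

Let $D$ be the quaternion division algebra over $F$, with ring of integers $o_D$,
uniformiser $\varpi$ and residue field $k_D$ of order $q^2$. Conjugation by
$\varpi^{\pm1}$ induces $a\mapsto a^q$ on $k_D$. Take $G=GL_2(D)$, $K=GL_2(o_D)$,
and $P=B$ upper triangular. Choose a character $\chi:k_D^\times\to C^\times$ with
$\chi^q\ne\chi$, for instance an injective one. Let $V$ be the character
$\chi\circ\det$ of $K/K_+=GL_2(k_D)$.

\begin{proposition}\label{counter}
This $V$ is not $Z$-coregular, and $\Theta$ is bijective.
\end{proposition}

\begin{proof}
The first assertion holds because $\dim V=1$. Put $f=I_0[1,v]$,
$\ov u(c)=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ and
$t(c)=\diag(c^{-1},c)$. For $c\in o_D$ we have $f(\ov u(c))=y_0$. For $c\notin o_D$,
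$$\ov u(c)=\begin{pmatrix}c^{-1}&1\\0&c\end{pmatrix}
\begin{pmatrix}0&-1\\1&c^{-1}\end{pmatrix}
\qquad\text{gives}\qquad f(\ov u(c))=t(c)y_0 .$$
Let $f'=\sum_c\ov u(c)f\in I_0(X)$, where $c$ runs over $\varpi^{-1}o_D/o_D$. Then
$f'(\ov u(b))=\sum_cf(\ov u(b+c))$ for $b\in D$.

If $b\notin\varpi^{-1}o_D$, then $t(b+c)\in t(b)(Z\cap K_+)$ for all $c$, so
$f'(\ov u(b))=q^2\,t(b)y_0=0$.

If $b\in\varpi^{-1}o_D$, then $b+c$ runs over $\varpi^{-1}o_D/o_D$. For a unit $a$
we have $t(\varpi^{-1}a)=t(\varpi^{-1})\diag(\varpi^{-1}a^{-1}\varpi,\,a)$, so
$$f'(\ov u(b))=y_0+\Big(\sum_{a\in k_D^\times}\chi(a)^{1-q}\Big)\,
t(\varpi^{-1})y_0=y_0 .$$

As $B\ov U$ is dense in $G$, we get $f'=f_{\Gamma,y_0}$ with
$\Gamma=\ov u(\varpi^{-1}o_D)$. So $\Theta$ is surjective by Lemma \ref{gen}. It is
injective by Theorem \ref{main} i.
\end{proof}

\begin{remark}
The gap in \cite{HV} is in step 2 of the proof of Proposition 6.7. In the notation
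used there, surjectivity after localisation places $T_{\mathcal P}^nf$ in the
image of $\xi$ only modulo $T_{\mathcal P}$-power torsion. The later steps need it
to lie in the image itself. For the group above, \cite[Remark 6.8]{HV} already
observes, citing Ly, that the composite of $\Theta$ with a map onto a principal
series can be surjective.
\end{remark}

We finish by showing that Theorem \ref{main} iii is the best possible converse.

\begin{proposition}\label{sharp}
For any $G,K,P,V$, the map $\Theta$ is surjective if and only if
$\Delta'(V)\subset\Delta_M$.
\end{proposition}

\begin{proof}
Let $\psi$ be the character of $Z_0$ on $Cv$. A root $\alpha$ lies in $\Delta(V)$
exactly when $V_{N_\alpha(k)}$ is a line, so $(\psi,\Delta(V))$ is the parameter of
$V$ in the sense of \cite{AHV}. The parahoric subgroup $K\cap M_\alpha$ is generated
by $Z_0$ and the groups $K\cap U_{\pm\alpha}$, which $Z_0$ normalises. So
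$K\cap G_\alpha$ is generated by $Z_0\cap G_\alpha$ and $K\cap U_{\pm\alpha}$. Thus
$\alpha\in\Delta(V)$ lies in $\Delta'(V)$ exactly when $\psi$ is trivial on
$Z_0\cap G_\alpha$.

Only sufficiency remains to be proved. Assume $\Delta'(V)\subset\Delta_M$ and use
induction on the size of $\Delta(V)-\Delta_M$. If this set is empty,
Theorem \ref{main} ii applies. Otherwise pick $\alpha$ in it. By Curtis's
classification \cite{Cu} there is an irreducible $V'$ of parameter
$(\psi,\Delta(V)-\{\alpha\})$. We mark its objects with a prime. By induction
$\Theta'$ is surjective.

Since $\psi$ is not trivial on $Z_0\cap G_\alpha$, \cite[Theorem 1.2]{AHV} with
$z=s$ provides $G$-maps $\varphi:X\to X'$ and $\varphi':X'\to X$ such that
$\varphi'\varphi$ acts on $X_U$ as $s^{-2}$. As $\HH_M\to\HH_Z$ is injective, the
induced maps on $N$-coinvariants satisfy $\varphi'_N\varphi_N=T^2$. Given $f\in Y$,
write $\varphi_N\circ f=T^{-n}I_0'(x')$. Composing with $\varphi'_N$ gives
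$f=T^{-n-2}I_0(\varphi'x')$, which lies in the image of $\Theta$.
\end{proof}

\end{document}
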